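\documentclass[10pt,a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ksep}{k_{\mathrm{sep}}}
\newcommand{\Um}{\mathsf{U}}

\begin{document}

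\title[Intermediate Jacobians among abelian fivefolds]{Intermediate Jacobians among abelian fivefolds: \\ the quadratic twist and a formula for the discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $k$ be a field of characteristic different from $2$, and let $(A,a)$ be a principally polarized abelian variety over $k$ which is geometrically the intermediate Jacobian of a smooth cubic threefold. From the expansion of the theta divisor up to order five at its triple point, we define an invariant of $(A,a)$ in $k^{\times}/k^{\times 2}$. We prove that $(A,a)$ is the intermediate Jacobian of a cubic threefold over $k$ if and only if this invariant is trivial. This settles, for cubic threefolds, the question that Serre asked for plane quartics. When $k \subset \CC$ we obtain (i) a formula for the discriminant of a cubic threefold in terms of its periods and of the derivatives of one theta function, with the exact constant; (ii) an expression of the twist in terms of a period matrix of $(A,a)$.
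\end{abstract}

\maketitle

\section{Introduction}

\subsection{Torelli theorem for cubic threefolds}

Let $k$ be an algebraically closed field of characteristic different from $2$. To a smooth cubic hypersurface $X \subset \PP^{4}$ is attached its intermediate Jacobian $J(X)$, a principally polarized abelian variety of dimension $5$. Its theta divisor has a single singular point, and the projective tangent cone at this point is $X$ (Mumford \cite{Mumford}, Beauville \cite{Beauville}). In particular $J(X)$ determines $X$, as Clemens and Griffiths \cite{CG} first proved over $\CC$. Over $\CC$ the image of $X \mapsto J(X)$ is also known, by the work of Casalaina-Martin and Friedman \cite{CMF} and Casalaina-Martin \cite{CM} (see also \cite[\S 3.2]{CMsurvey}):

\begin{theorem}
\label{schottky}
A complex principally polarized abelian fivefold is the intermediate Jacobian of a smooth cubic threefold if and only if its theta divisor has a triple point with smooth projective tangent cone.
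\end{theorem}

From now on $k$ is any field of characteristic different from $2$. We call a principally polarized abelian variety $(A,a)$ over $k$ a \emph{geometric intermediate Jacobian} if it becomes isomorphic to some $J(X)$ over an algebraically closed extension of $k$. Arithmetic forms of the Torelli theorem are due to Achter \cite{Achter}, Javanpeykar and Loughran \cite{JL} and Ciurca \cite{Ciurca}. Describing the image over $k$ raises a further difficulty: the automorphism $-1$ of $J(X)$ does not come from $X$. Hence all the quadratic twists of $J(X)$ have the same tangent cone, and only one of them is an intermediate Jacobian over $k$.

Serre \cite{Serre} pointed out the same phenomenon for Jacobians of non hyperelliptic curves, and asked how to compute the twist in genus $3$. For $k \subset \CC$, Lachaud, Ritzenthaler and Zykin \cite{LRZ} proved that it is given by the square class of the value of the Siegel modular form $\chi_{18}$, which a formula of Klein \cite{Klein} relates to the discriminant of plane quartics. For cubic threefolds the corresponding questions are the following.

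\begin{itshape}
\begin{itemize}
\item Given a geometric intermediate Jacobian over $k$, which of its quadratic twists comes from a cubic threefold over $k$?
\item How is the discriminant of a cubic threefold expressed by theta functions?
\end{itemize}
\end{itshape}

To our knowledge neither has been answered. The closest work we know of on the second is that of Matsumoto and Terasoma \cite{MT}, on the theta constants of cubic threefolds which are cyclic covers of $\PP^{3}$.

\subsection{The twist and the discriminant}

The solution in genus $3$ rests on the fact that $\chi_{18}$ does not vanish on plane quartics and has weight $2 \bmod 4$. No form with these properties exists for cubic threefolds (Rem.~\ref{noform}). We use instead the action of multiplication by $2$ on the theta divisor near its singular point.

Let $(A,a)$ be a geometric intermediate Jacobian over $k$. The theta divisor $\Theta$ which is singular at the origin is defined over $k$ (\S\ref{twistsec}). Let $\mm$ be the maximal ideal of $\mathcal{O}_{A,0}$, and let $\vartheta \in \mm^{3}$ be a local equation of $\Theta$. In a $k$-basis of $\Lie A$, the leading term of $\vartheta$ is a cubic form $F$ in five variables, which defines a smooth cubic $X_{F}$. Its Hessian $\Hess F = \det(\partial_{i}\partial_{j}F)$ is a quintic form, which we view in $\mm^{5}/\mm^{6}$.

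\begin{theorem}
\label{main}
There is a unique $\rho \in k^{\times}$ such that
$$
\vartheta \circ [2] \equiv \frac{\rho}{4} \Hess F \pmod{(\vartheta) + \mm^{6}}.
$$
The variety $(A,a)$ is $k$-isomorphic to the quadratic twist of $J(X_{F})$ by $k(\sqrt{\rho})$. It is $k$-isomorphic to the intermediate Jacobian of a cubic threefold over $k$ if and only if $\rho$ is a square in $k$.
\end{theorem}

Over $\CC$, the divisor $\Theta$ is defined by an odd theta function, with Taylor expansion $t_{3} + t_{5} + \cdots$, and the theorem yields a number $\mu(\tau)$ such that $\Hess t_{3} \equiv 96\,\mu(\tau)\, t_{5}$ modulo $t_{3}$. We answer the second question by the formula
$$
\Disc F = -(2\pi)^{20}\, \frac{\mu(\tau)^{2}}{\det(\Omega_{2})^{8}},
$$
where $[\Omega_{1}\ \Omega_{2}]$ is the period matrix of an explicit basis of differentials attached to $F$; see Th.~\ref{klein}. The proofs have two ingredients.

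\begin{enumerate}
\item
We normalize the isomorphism of Clemens and Griffiths between the tangent bundle of the Fano surface and the tautological bundle. The Hessian then appears when the difference map of this surface is expanded along the diagonal.
\item
We compare the leading coefficient of the theta function with the discriminant by the argument used in \cite{LRZ} for plane quartics. The constant is computed on the Fermat cubic, whose theta function we write down.
\end{enumerate}

Section~\ref{part1} concerns the Hessian and the differential forms on the Fano surface. In \S\ref{part2} we compute the expansion of the theta divisor and prove Th.~\ref{main}. Section~\ref{part3} deals with the complex case, and ends with two questions that we leave open, one of which is characteristic $2$.

\section{Lines on a cubic threefold}
\label{part1}

In this section $V = k^{5}$, with coordinates $x_{0}, \dots, x_{4}$, and $F$ is a cubic form on $V$ defining a smooth hypersurface $X = X_{F}$. Points, vectors and lines are taken over $\overline{k}$.

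\subsection{The Hessian}

Let $T(x,y,v) = \partial_{x}\partial_{y}\partial_{v}F$ be the symmetric trilinear form attached to $F$. Then $T(x,x,\cdot) = 2\,dF_{x}$, the determinant of $T(x,\cdot,\cdot)$ is $\Hess F(x)$, and
\begin{equation}
\label{taylor}
F(x + v) = F(x) + dF_{x}(v) + \tfrac{1}{2}T(x,v,v) + F(v).
\end{equation}
We denote by $\widehat{X} \subset V \smallsetminus \{0\}$ the cone over $X$. The next lemma is classical in characteristic $0$.

\begin{lemma}
\label{hessnonzero}
The form $\Hess F$ is not divisible by $F$.
\end{lemma}

\begin{proof}
Assume the contrary. On a dense open subset of $\widehat{X}$ there is then a regular function $x \mapsto v = v(x) \neq 0$ with $T(x,v,\cdot) = 0$. The vectors $v$ and $x$ are independent, since $dF_{x} \neq 0$. Differentiate the relation along $w \in \ker dF_{x}$ and evaluate at $v$. This gives $T(w,v,v) = 0$. Hence $T(v,v,\cdot) = -s^{2}\,T(x,x,\cdot)$ for some $s \in \overline{k}$, and $dF$ vanishes at $v + sx$ and at $v - sx$.

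Let $Z \subset \PP^{4}$ be the zero locus of $dF$. It does not meet $X$, so it is finite. If $\chr k \neq 3$ it is empty by Euler's relation, a contradiction.

Let $\chr k = 3$. If $s \neq 0$, then $x$ lies on one of the finitely many lines joining two points of $Z$. So $s = 0$ for general $x$, and there is a fixed point $v$ of $Z$ with $T(v,x,\cdot) = 0$ for all $x \in \widehat{X}$. As $\widehat{X}$ spans $V$, we get $\partial_{v}F = 0$. In suitable coordinates, $F = c\,x_{0}^{3} + G(x_{1},\dots,x_{4})$. By Euler's relation, $dG$ is a section of $\Omega^{1}_{\PP^{3}}(3)$. The top Chern class of this bundle has degree $5$, so $dG$ has a zero. Then $Z$ contains a line, which is again a contradiction.
\end{proof}

\subsection{Differential forms on the Fano surface}
\label{fano}

Let $S$ be the Fano surface of lines on $X$. We identify a line with the corresponding plane $\ell \subset V$, and denote by $\mathcal{U}$ the tautological bundle of rank $2$ on $S$. By \cite[\S 1]{AK}, the surface $S$ is smooth and geometrically connected, its tangent spaces are
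$$
T_{\ell}S = \{\xi \in \Hom(\ell, V/\ell) \mid dF_{v}(\xi(v)) = 0 \ \text{for all}\ v \in \ell\},
$$
and the natural map $V^{*} \to H^{0}(S,\mathcal{U}^{*})$ is bijective. The tangent bundle theorem \cite{CG}, \cite{AK} asserts that $T_{S} \simeq \mathcal{U}$. We need a specific isomorphism.

Let $(x,y)$ be a basis of $\ell$. The linear forms
$$
\alpha = dF_{x}, \qquad \beta = T(x,y,\cdot), \qquad \gamma = dF_{y}
$$
vanish on $\ell$, and $dF_{sx+ty} = s^{2}\alpha + st\beta + t^{2}\gamma$. Choose $v_{1}, v_{2}, v_{3}$ with $\det(x,y,v_{1},v_{2},v_{3}) = 1$. For linear forms $\lambda_{1}, \lambda_{2}, \lambda_{3}$ vanishing on $\ell$, put $[\lambda_{1},\lambda_{2},\lambda_{3}] = \det(\lambda_{i}(v_{j}))$. Define $\xi_{x} \in \Hom(\ell,V/\ell)$ by
\begin{equation}
\label{defxi}
\lambda(\xi_{x}(x)) = [\alpha,\beta,\lambda], \qquad
\lambda(\xi_{x}(y)) = [\alpha,\gamma,\lambda]
\qquad \text{for all}\ \lambda \in (V/\ell)^{*}.
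\end{equation}

\begin{proposition}
\label{tangent}
The map $x \mapsto \xi_{x}$ has the following properties.
\begin{enumerate}
\item
\label{TAN1}
It is an isomorphism $\xi : \mathcal{U} \to T_{S}$ defined over $k$.
\item
\label{TAN2}
If $v \in V$ is any lift of $\xi_{x}(x)$, then $T(x,v,v) = \frac{1}{4}\Hess F(x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $y$ is replaced by $by + cx$, then $\beta$ becomes $b\beta + 2c\alpha$, $\gamma$ becomes $b^{2}\gamma + bc\beta + c^{2}\alpha$, and the bracket is divided by $b$. Hence $\xi_{x}$ does not depend on $y$. In the same way $\xi_{cx} = c\,\xi_{x}$. We have $\xi_{x} \in T_{\ell}S$, because
$$
dF_{sx+ty}\bigl(\xi_{x}(sx+ty)\bigr) = st^{2}[\alpha,\beta,\gamma] + st^{2}[\alpha,\gamma,\beta] = 0 .
$$
Thus $\xi$ is a $k$-morphism from the complement of the zero section of $\mathcal{U}$ to $T_{S}$, homogeneous of degree $1$. The zero section has codimension $2$, so $\xi$ extends to a linear map of bundles. If $\xi_{x} = 0$ with $x \neq 0$, then $\beta$ and $\gamma$ are multiples of $\alpha$, and $dF$ vanishes at some point of the line. Since $X$ is smooth this does not happen, and \eqref{TAN1} follows.

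In the basis $(x,y,v_{1},v_{2},v_{3})$ the matrix of $T(x,\cdot,\cdot)$ is
$$
\begin{pmatrix} 0 & 0 & 2\alpha \\ 0 & 0 & \beta \\ 2\,{}^{t}\alpha & {}^{t}\beta & M \end{pmatrix},
$$
where $\alpha, \beta$ are written as rows of length $3$ and $M$ is symmetric. Its determinant is $4\,n M\,{}^{t}n$, where $n = \alpha \times \beta$ is the cross product. By \eqref{defxi}, the last three coordinates of $v$ are those of $n$. Since $\alpha(v) = \beta(v) = 0$, we get $T(x,v,v) = n M\,{}^{t}n$, which proves \eqref{TAN2}.
\end{proof}

The formulas $\eta_{i}(\xi_{x}) = x_{i}$, for $0 \leq i \leq 4$, therefore define a $k$-basis of $H^{0}(S,\Omega^{1}_{S})$. We call it the \emph{standard basis} attached to $F$. If $F$ is replaced by $cF$, then $\xi$ is multiplied by $c^{2}$, and each $\eta_{i}$ by $c^{-2}$.

\section{The theta divisor}
\label{part2}

\subsection{Expansion at the triple point}

We keep the notation of \S\ref{part1}, and take for $J(X)$ the Albanese variety of $S$. It is defined over $k$, and so is the difference map $\varphi : S \times S \to J(X)$. We use the following known result. The references are \cite{CG} over $\CC$ and, for the description by Prym varieties in characteristic different from $2$, \cite{Murre}, \cite{Mumford}, \cite{Beauville}.

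\begin{theorem}
\label{known}
The abelian variety $J(X)$ has dimension $5$, and the image $\Theta_{X}$ of $\varphi$ is a divisor defining its principal polarization. The origin is the only singular point of $\Theta_{X}$, and has multiplicity $3$.
\end{theorem}

The Albanese map is injective on regular differentials of degree one \cite{IgusaPic}. Hence the $\eta_{i}$ come from a basis of invariant differentials on $J(X)$, and we use this basis to identify $\Lie J(X)$ with $V$.

\begin{proposition}
\label{expansion}
The divisor $\Theta_{X}$ has a local equation at $0$ with leading term $F$. Any formal local equation $\vartheta$ with this leading term satisfies
$$
\vartheta \circ [2] \equiv \tfrac{1}{4}\Hess F \pmod{(\vartheta) + \mm^{6}}.
$$
\end{proposition}

\begin{proof}
We may assume that $k$ is algebraically closed. As $\chr k \neq 2$, there are formal coordinates $z = (z_{0},\dots,z_{4})$ at the origin, with linear parts $x_{0},\dots,x_{4}$, in which $[-1]$ is $z \mapsto -z$. The group law then has only terms of odd degree:
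$$
z \oplus z' = z + z' + B(z,z') + B(z',z) + (\text{terms of degree} \geq 5),
$$
where $B$ is quadratic in its first argument and linear in the second.

Let $x \in \widehat{X}$. Choose $\ell \in S$ containing $x$, and a formal arc $\ell(t)$ in $S$ with $\ell(0) = \ell$ and tangent vector $\xi_{x}$. Write
$$
u(t) = \varphi(\ell(t),\ell) = t x + t^{2}u_{2} + t^{3}u_{3} + \cdots,
$$
and let $p(t) = x + t p_{1} + t^{2}p_{2} + \cdots$ be the derivative of $u(t)$, translated back to $\Lie J(X) = V$. Then $u'(t) = p(t) + B(u(t),p(t)) + O(t^{4})$. With $b = B(x,x)$, this gives
\begin{equation}
\label{p2}
p_{2} = 3u_{3} - b .
\end{equation}
By the definition of the standard basis, $p(t)$ is the vector of $\ell(t)$ that $\xi$ sends to the tangent vector of the arc. This has two consequences. First, $p_{1}$ is a lift of $\xi_{x}(x)$. Second, $F(p(t)) = 0$. From \eqref{taylor} and Prop.~\ref{tangent}\eqref{TAN2} we obtain
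\begin{equation}
\label{dFp2}
dF_{x}(p_{2}) = -\tfrac{1}{2}T(x,p_{1},p_{1}) = -\tfrac{1}{8}\Hess F(x).
\end{equation}

Consider now the arc
\begin{equation}
\label{arc}
w(t) = \varphi(\ell(t),\ell(-t)) = u(t) \oplus (-u(-t)) = 2tx + (2u_{3} + 2b)\,t^{3} + O(t^{4}),
\end{equation}
which lies in $\Theta_{X}$. It shows that the leading term of a local equation vanishes on $\widehat{X}$. This term is a cubic form, so it is proportional to $F$, and the first assertion is proved.

The congruence is unaffected if $\vartheta$ is multiplied by a unit with constant term $1$. Since $\Theta_{X}$ is symmetric, we may replace $\vartheta$ by $(\vartheta(z) - \vartheta(-z))/2$ and assume that $\vartheta$ is odd. Then $\vartheta \circ [2] - 8\vartheta$ is odd and has no cubic term, so that
$$
\vartheta \circ [2] - 8\vartheta \equiv G \pmod{\mm^{7}}
$$
for a quintic form $G$. On the arc \eqref{arc} this gives
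\begin{equation}
\label{first}
\vartheta([2]w(t)) = 32\,G(x)\,t^{5} + O(t^{6}).
\end{equation}
On the other hand,
\begin{align*}
[2]w(t) &= 4tx + (4u_{3} + 20b)\,t^{3} + O(t^{4}), \\
w(2t) &= 4tx + (16u_{3} + 16b)\,t^{3} + O(t^{4}),
\end{align*}
whence $[2]w(t) = w(2t) - 4p_{2}t^{3} + O(t^{4})$ by \eqref{p2}. At the point $w(2t)$ the function $\vartheta$ vanishes, and its differential is $16t^{2}\,dF_{x} + O(t^{3})$. By \eqref{dFp2},
\begin{equation}
\label{second}
\vartheta([2]w(t)) = -64\,dF_{x}(p_{2})\,t^{5} + O(t^{6}) = 8\Hess F(x)\,t^{5} + O(t^{6}).
\end{equation}
Comparing \eqref{first} and \eqref{second}, we see that $G - \frac{1}{4}\Hess F$ vanishes on $\widehat{X}$. It is therefore divisible by $F$, and so belongs to $(\vartheta) + \mm^{6}$.
\end{proof}

\subsection{Isomorphisms and their differentials}

In this subsection $k$ is algebraically closed.

\begin{lemma}
\label{rigid}
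Let $h$ be an automorphism of the polarized abelian variety $J(X)$. If $h$ acts trivially on $\Lie J(X)$, then $h$ is the identity.
\end{lemma}

\begin{proof}
Otherwise $h(z) = z + h_{n}(z) + \cdots$ in formal coordinates, with $h_{n} \neq 0$ homogeneous of degree $n \geq 2$. Since $h$ is a homomorphism, $h_{n}$ is additive. So $\chr k > 0$, the integer $n$ is a power of $\chr k$, and the components of $h_{n}$ are $n$-th powers of linear forms.

Let $(e_{i})$ be the canonical basis of $V$, and $D_{i}$ the corresponding invariant vector fields. They commute with $h$. By Th.~\ref{known}, $h$ preserves $\Theta_{X}$, so $\vartheta \circ h = \nu\vartheta$ for a unit $\nu$. Hence
$$
(D_{i}\vartheta) \circ h - D_{i}\vartheta = (\nu - 1)\,D_{i}\vartheta \quad \text{on}\ \Theta_{X}.
$$
For $x \in \widehat{X}$, evaluate this on the arc $w(t/2) = tx + \cdots$ given by \eqref{arc}. The left side is $T(x,h_{n}(x),e_{i})\,t^{n+1} + O(t^{n+2})$, while $D_{i}\vartheta = dF_{x}(e_{i})\,t^{2} + O(t^{3})$. Thus $T(x,h_{n}(x),\cdot)$ is a multiple of $T(x,x,\cdot)$. By Lem.~\ref{hessnonzero}, $h_{n}(x)$ is a multiple of $x$ for general $x \in \widehat{X}$. It is nonzero for general $x$, because $X$ lies in no hyperplane. So $h_{n}$ induces the identity of $X$ as a rational map. This is absurd, since a map given by $n$-th powers has zero differential.
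\end{proof}

\begin{lemma}
\label{scalar}
Let $(A,a)$ be isomorphic to the intermediate Jacobian of a smooth cubic threefold. Identify $\Lie A$ with $V$, and let $F$ be the leading term of a local equation of the theta divisor which is singular at $0$. Then $X_{F}$ is smooth, and there is an isomorphism $f : J(X_{F}) \to (A,a)$ whose differential is a homothety of $V$.
\end{lemma}

\begin{proof}
Let $f_{0} : J(X_{F_{0}}) \to (A,a)$ be an isomorphism, with differential $g \in \GL(V)$. By Prop.~\ref{expansion}, $F \circ g$ is proportional to $F_{0}$. So $g$ maps $X_{F_{0}}$ onto $X_{F}$, and induces an isomorphism $g_{*} : J(X_{F_{0}}) \to J(X_{F})$. The map $\xi$ of \eqref{defxi} depends only on the cubic form and on the volume form, and is multiplied by a constant when they are rescaled. Hence the differential of $g_{*}$ is proportional to $g$, and we take $f = f_{0} \circ g_{*}^{-1}$.
\end{proof}

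\subsection{The quadratic twist}
\label{twistsec}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K$ be an algebraically closed extension of $k$ over which $(A,a)$ is an intermediate Jacobian. By Th.~\ref{known}, exactly one theta divisor $\Theta \subset A_{K}$ is singular at the origin, and it is symmetric. The symmetric theta divisors form a torsor under the \'etale group scheme $A[2]$. So $\Theta$ is defined over $\ksep$, and by uniqueness it is defined over $k$.

Let $\vartheta$ and $F$ be as in the statement, and put $X = X_{F}$. By Lem.~\ref{scalar} there is an isomorphism $f : J(X)_{K} \to (A,a)_{K}$ whose differential is multiplication by some $d \in K^{\times}$. The function $d^{-3}\,\vartheta \circ f$ is a local equation of $\Theta_{X}$ with leading term $F$. Since $f$ commutes with $[2]$ and multiplies quintic forms by $d^{5}$, Prop.~\ref{expansion} gives the required congruence over $K$, with
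$$
\rho = d^{-2}.
$$
The graded ring of $\mathcal{O}_{A,0}/(\vartheta)$ is $k[x_{0},\dots,x_{4}]/(F)$. By Lem.~\ref{hessnonzero}, the class of $\Hess F$ modulo $(\vartheta) + \mm^{6}$ is therefore nonzero. Hence $\rho$ is unique, and it belongs to $k$ because this class and that of $\vartheta \circ [2]$ are defined over $k$.

Like any homomorphism between abelian varieties defined over $k$, the map $f$ is defined over $\ksep$. For $\sigma \in \Gal(\ksep/k)$, the automorphism $f^{-1} \circ f^{\sigma}$ of $J(X)$ has differential $d^{\sigma}/d = \pm 1$. By Lem.~\ref{rigid} it is multiplication by $d^{\sigma}/d$. This means that $(A,a)$ is the twist of $J(X)$ by $k(d) = k(\sqrt{\rho})$. In particular $(A,a) \simeq J(X)$ over $k$ if $\rho$ is a square.

For the converse, observe that multiplying $\vartheta$ by a unit $\nu$ multiplies $\rho$ by $\nu(0)^{-4}$, and that a change of basis of $\Lie A$ multiplies $\rho$ by the square of a determinant. So the class of $\rho$ in $k^{\times}/k^{\times 2}$ depends only on the $k$-isomorphism class of $(A,a)$. By Prop.~\ref{expansion}, it is trivial for the intermediate Jacobian of any cubic threefold over $k$.
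\end{proof}

\begin{corollary}
Let $k = \FF_{q}$ with $q$ odd, let $\chi$ be the quadratic character of $k$, and let $t$ be the trace of the Frobenius endomorphism of $A$. In the notation of Th.~\ref{main},
$$
\# X_{F}(\FF_{q}) = 1 + q + q^{2} + q^{3} - \chi(\rho)\,q\,t .
$$
\end{corollary}

\begin{proof}
By Bombieri and Swinnerton-Dyer \cite{BSD}, a smooth cubic threefold $X$ has $1 + q + q^{2} + q^{3} - q\,t_{X}$ rational points, where $t_{X}$ is the trace of Frobenius on $J(X)$. By Th.~\ref{main}, $t_{X_{F}} = \chi(\rho)\,t$.
\end{proof}

\section{The complex case}
\label{part3}

\subsection{Theta functions and invariants}

The discriminant of a cubic form in five variables is normalized by
$$
\Disc F = 3^{-11}\Res(\partial_{0}F,\dots,\partial_{4}F), \qquad \Res(x_{0}^{2},\dots,x_{4}^{2}) = 1 .
$$
It is an irreducible polynomial of degree $80$ in the coefficients of $F$, which vanishes exactly when $X_{F}$ is singular \cite[Chap.~13]{GKZ}. We have
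\begin{equation}
\label{discprop}
\Disc(F \circ g) = (\det g)^{48}\Disc F, \qquad \Disc(x_{0}^{3} + \dots + x_{4}^{3}) = 3^{69}.
\end{equation}
We denote by $\Um$ the open set of complex cubic forms with $\Disc F \neq 0$.

Let $\HH_{5}$ be the Siegel upper half space. For $\tau \in \HH_{5}$ and a characteristic $\delta = (\delta',\delta'')$ with $\delta', \delta'' \in \frac{1}{2}\ZZ^{5}$, put
$$
\theta[\delta](z,\tau) = \sum_{m \in \ZZ^{5} + \delta'} \exp\bigl(i\pi\,{}^{t}m\tau m + 2i\pi\,{}^{t}m(z + \delta'')\bigr).
$$
Changing $\delta$ by an integral vector changes this function at most by a sign. Assume that $A_{\tau} = \CC^{5}/(\ZZ^{5} + \tau\ZZ^{5})$ is the intermediate Jacobian of a smooth cubic threefold. There is then a unique $\delta$ modulo $\ZZ^{10}$ for which $\theta[\delta]$ vanishes to order $3$ at the origin. This function is odd, and we write
$$
\theta[\delta](z,\tau) = t_{3}(z) + t_{5}(z) + \cdots
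$$
with $t_{n}$ homogeneous of degree $n$. Modulo $\theta[\delta]$ and $\mm^{6}$ we have $\theta[\delta](2z,\tau) \equiv 24\,t_{5}(z)$. By Th.~\ref{main}, there is a unique $\mu(\tau) \in \CC^{\times}$ such that
\begin{equation}
\label{defmu}
\Hess t_{3} \equiv 96\,\mu(\tau)\,t_{5} \pmod{t_{3}}.
\end{equation}
It can be computed by evaluating both sides at a general zero of $t_{3}$.

Now let $F \in \Um$, with standard basis $\eta_{0},\dots,\eta_{4}$. Choose a symplectic basis $\gamma_{1},\dots,\gamma_{10}$ of $H_{1}(J(X_{F}),\ZZ)$, and put
\begin{equation}
\label{periods}
[\Omega_{1}\ \Omega_{2}] = \Bigl(\int_{\gamma_{j}}\eta_{i}\Bigr), \qquad \tau = \Omega_{2}^{-1}\Omega_{1} \in \HH_{5}.
\end{equation}
By Prop.~\ref{expansion}, there is $\kappa \in \CC^{\times}$ such that
\begin{equation}
\label{kappa}
t_{3}(z) = \kappa\,F(\Omega_{2}z), \qquad t_{5}(z) \equiv \frac{\kappa}{96}\,(\Hess F)(\Omega_{2}z) \pmod{t_{3}}.
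\end{equation}
Comparison with \eqref{defmu} gives
\begin{equation}
\label{mukappa}
\mu(\tau) = \kappa^{4}\det(\Omega_{2})^{2}.
\end{equation}
The proof of the next proposition follows the proof of Klein's formula in \cite{LRZ}.

\begin{proposition}
\label{uptoconstant}
There is a constant $C$ such that $\kappa^{8}/\det(\Omega_{2})^{4} = C \Disc F$ for all $F \in \Um$. Moreover $C = \mu(\tau)^{22}/\Disc t_{3}$ whenever $A_{\tau}$ is the intermediate Jacobian of a smooth cubic threefold.
\end{proposition}

\begin{proof}
Put $I(F) = \kappa^{8}/\det(\Omega_{2})^{4}$. A change of symplectic basis replaces $\Omega_{2}$ by $\Omega_{2}\,{}^{t}(c\tau + d)$, where $c, d$ are the lower blocks of a symplectic matrix. By the theta transformation formula \cite{IgusaTheta}, it multiplies $\kappa$ by $\det(c\tau + d)^{1/2}$ and an eighth root of unity. Hence $I$ is a well defined function on $\Um$, and it has no zero.

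Let us check that $I$ is regular. The varieties $J(X_{F})$ form a principally polarized abelian scheme over $\Um$, and by \eqref{defxi} the $\eta_{i}$ are an algebraic basis of its invariant differentials. Pass to the finite \'etale cover of $\Um$ given by level $8$ structures, and work on the open set where a given $\theta[\varepsilon](0,\tau)$ is nonzero. These open sets form a covering. The function $\theta[\varepsilon](0,\tau)^{8}$ is a modular form of weight $4$, hence an algebraic section of the fourth power of the Hodge line bundle \cite[Chap.~V]{FC}. So $\theta[\varepsilon](0,\tau)^{8}/\det(\Omega_{2})^{4}$ is regular. The quotient $\theta[\delta](z,\tau)^{2}/\theta[\varepsilon](z,\tau)^{2}$ is a rational function on the abelian scheme \cite[Chap.~V]{IgusaTheta}, regular along the zero section. Its leading term there is $\kappa^{2}F^{2}/\theta[\varepsilon](0,\tau)^{2}$. So $\kappa^{2}/\theta[\varepsilon](0,\tau)^{2}$ is regular, and therefore $I$ is regular.

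Since $\Disc$ is irreducible, the unit $I$ is of the form $C\Disc^{n}$ with $n \in \ZZ$. If $F$ is replaced by $sF$, then $\Omega_{2}$ is multiplied by $s^{-2}$ (\S\ref{fano}) and $\tau$ does not change. By \eqref{kappa}, $\kappa$ is multiplied by $s^{5}$. Thus $I$ has degree $40 + 40 = 80$, and $n = 1$.

Finally, \eqref{discprop} and \eqref{kappa} give $\Disc t_{3} = \kappa^{80}\det(\Omega_{2})^{48}\Disc F$, while \eqref{mukappa} gives $\mu(\tau)^{22} = \kappa^{88}\det(\Omega_{2})^{44}$. The quotient of the second by the first is $C$.
\end{proof}

\subsection{The Fermat cubic}
\label{fermat}

Let $\zeta = e^{2i\pi/3}$, $\tau_{0} = 2 + \zeta$ and $\Lambda = \ZZ + \tau_{0}\ZZ = \ZZ[\zeta]$. For $r \in \ZZ/3\ZZ$ and $y \in \CC$, put
$$
Y_{r}(y) = \sum_{n \in \frac{1}{2} + \frac{r}{3} + \ZZ} \exp\bigl(i\pi\tau_{0}n^{2} + 2i\pi n(y + \tfrac{3}{2})\bigr).
$$

\begin{lemma}
\label{elliptic}
We have $Y_{0}^{3} + Y_{1}^{3} + Y_{2}^{3} = 0$. There are a constant $\lambda$ and nonzero constants $c_{0}, c_{1}, g$ such that
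\begin{align*}
Y_{0}(y) &= c_{0}\,e^{\lambda y^{2}}\bigl(y + O(y^{7})\bigr), \\
Y_{1}(y) = -Y_{2}(-y) &= c_{1}\,e^{\lambda y^{2}}\bigl(1 - \tfrac{g}{6}\,y^{3} + O(y^{6})\bigr),
\end{align*}
and they satisfy
\begin{equation}
\label{constants}
c_{1}^{3}\,g = c_{0}^{3}, \qquad c_{0}^{8}/g^{4} = -27\,(2\pi)^{-4}.
\end{equation}
\end{lemma}

\begin{proof}
Put $y_{0} = \tau_{0}/3 = 1/(1 - \zeta)$. The series give $Y_{r}(-y) = -Y_{-r}(y)$ and
\begin{equation}
\label{shift}
Y_{r}(y + y_{0}) = e^{-i\pi\tau_{0}/9 - 2i\pi(y + 3/2)/3}\,Y_{r+1}(y),
\end{equation}
and show that $(Y_{1}/Y_{0})^{3}$ is $\Lambda$-periodic. Up to sign, $Y_{0}$ is Jacobi's odd theta function of modulus $\tau_{0}$. It is thus the product of $c_{0}e^{\lambda y^{2}}$ and the Weierstrass sigma function of $\Lambda$, where $c_{0} = \pm 2\pi\,\eta(\tau_{0})^{3}$ and $\eta$ is Dedekind's function. Since $g_{2}(\Lambda) = 0$, this gives the expansion of $Y_{0}$.

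The point $y_{0}$ is fixed by $\zeta$ modulo $\Lambda$, so $\wp(y_{0}) = 0$. Let $g = \wp'(y_{0})$. Then $g^{2} = -g_{3}(\Lambda)$ and $(\wp' - g)(\wp' + g) = 4\wp^{3}$, so $\wp' + g$ has divisor $3(-y_{0}) - 3(0)$. By \eqref{shift}, $(Y_{1}/Y_{0})^{3}$ has the same divisor. It is therefore proportional to
$$
\wp'(y) + g = -2y^{-3}\bigl(1 - \tfrac{g}{2}\,y^{3} + O(y^{6})\bigr),
$$
which gives the expansion of $Y_{1}$.

Changing $y$ to $-y$, we see that $(Y_{1}^{3} + Y_{2}^{3})/Y_{0}^{3}$ is constant. This linear relation between the $Y_{r}^{3}$ is unique up to a factor, so by \eqref{shift} it is preserved up to a factor by cyclic permutation. Hence it is $Y_{0}^{3} + Y_{1}^{3} + Y_{2}^{3} = 0$. Its coefficient of $y^{3}$ gives $c_{1}^{3}g = c_{0}^{3}$. The second relation in \eqref{constants} follows from
$$
-27g^{4} = g_{2}^{3} - 27g_{3}^{2} = (2\pi)^{12}\eta(\tau_{0})^{24} = (2\pi)^{4}c_{0}^{8}. \qedhere
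$$
\end{proof}

Let $\mathbf{1} = {}^{t}(1,1,1,1,1)$, and let $P$ be a matrix whose columns form a basis of the lattice $\ZZ^{5} + \frac{1}{3}\ZZ\,\mathbf{1}$, so that $\det P = \pm\frac{1}{3}$. Put
$$
\tau = \tau_{0}\,{}^{t}PP, \qquad \delta' = \tfrac{1}{2}P^{-1}\mathbf{1}, \qquad \delta'' = \tfrac{3}{2}\,{}^{t}P\,\mathbf{1}.
$$
Both $\delta'$ and $\delta''$ lie in $\frac{1}{2}\ZZ^{5}$. For $y = {}^{t}(y_{1},\dots,y_{5})$ and $z = {}^{t}Py$, the substitution $n = Pm$ in the theta series gives
\begin{equation}
\label{fermattheta}
\theta[\delta](z,\tau) = \sum_{r \in \ZZ/3\ZZ}\ \prod_{j=1}^{5}Y_{r}(y_{j}).
\end{equation}
By Lem.~\ref{elliptic}, this function is odd and has no linear term, and
\begin{equation}
\label{fermatterms}
t_{3} = b\sum_{j}y_{j}^{3}, \qquad t_{5} \equiv c_{0}^{5}\prod_{j}y_{j} \pmod{t_{3}}, \qquad \text{where}\ b = -\frac{c_{1}^{5}\,g}{3}.
\end{equation}
By Th.~\ref{schottky}, $A_{\tau}$ is an intermediate Jacobian, namely that of the Fermat cubic.

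\subsection{A formula for the discriminant}

\begin{theorem}
\label{klein}
Let $F$ be a complex cubic form in five variables such that $X_{F}$ is smooth, and let $[\Omega_{1}\ \Omega_{2}]$ and $\tau$ be as in \eqref{periods}. Then
$$
\Disc F = -(2\pi)^{20}\,\frac{\mu(\tau)^{2}}{\det(\Omega_{2})^{8}}
\qquad \text{and} \qquad
\Disc t_{3} = -(2\pi)^{20}\mu(\tau)^{22}.
$$
Moreover there is a quadratic form $Q$ such that, up to terms of degree at least $7$,
$$
\theta[\delta](\Omega_{2}^{-1}u,\tau) = \kappa\Bigl(F(u) + Q(u)F(u) + \frac{1}{96}\Hess F(u)\Bigr),
$$
where $\kappa^{8} = -(2\pi)^{-20}\det(\Omega_{2})^{4}\Disc F$.
\end{theorem}

\begin{proof}
By \eqref{kappa}, \eqref{mukappa} and Prop.~\ref{uptoconstant}, it suffices to show that $C = -(2\pi)^{-20}$. We compute $C$ at the point $\tau$ of \S\ref{fermat}. The linear map $z \mapsto y$ has determinant $\pm 3$, so \eqref{fermatterms} and \eqref{discprop} give
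$$
\Hess t_{3} = 9\,(6b)^{5}\prod_{j}y_{j}, \qquad \mu(\tau) = \frac{3^{6}\,b^{5}}{c_{0}^{5}}, \qquad \Disc t_{3} = 3^{48+69}\,b^{80}.
$$
Hence $C = 3^{15}\,b^{30}/c_{0}^{110}$. By \eqref{constants} we have $b^{3} = -c_{0}^{15}/(27g^{2})$, and so
$$
C = 3^{-15}\,(c_{0}^{8}/g^{4})^{5} = -(2\pi)^{-20}. \qedhere
$$
\end{proof}

\begin{remark}
\label{noform}
A scalar modular form of weight $h$, evaluated on $J(X_{F})$ and the standard basis, gives a regular function of degree $10h$ on $\Um$. If it has no zero on $\Um$, it is a multiple of a power of $\Disc$, and $8$ divides $h$. Twisting by $k(\sqrt{D})$ changes the value of such a form by the factor $D^{\pm 5h/2}$, which is a square. This is why the square class of a nowhere vanishing scalar form cannot detect the twist, in contrast with the case of plane quartics.
\end{remark}

\subsection{Intermediate Jacobians among abelian fivefolds}

For a subfield of $\CC$, the whole problem can now be decided from a period matrix.

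\begin{theorem}
\label{analytic}
Let $(A,a)$ be a principally polarized abelian fivefold over $k \subset \CC$. Let $[\Omega_{1}\ \Omega_{2}]$ be the matrix of periods of a $k$-basis of $H^{0}(A,\Omega^{1}_{A})$ on a symplectic basis of $H_{1}(A,\ZZ)$, with $\tau = \Omega_{2}^{-1}\Omega_{1} \in \HH_{5}$. For each odd characteristic $\delta$, write $\theta[\delta](z,\tau) = t_{1} + t_{3} + t_{5} + \cdots$.
\begin{enumerate}
\item
If no $\delta$ satisfies $t_{1} = 0$ and $\Disc t_{3} \neq 0$, then $(A,a)$ is not the intermediate Jacobian of a smooth cubic threefold, even over $\CC$.
\item
Otherwise, take such a $\delta$, and let $c$ be a nonzero coefficient of the cubic form $t_{3}(\Omega_{2}^{-1}u)$. Then $F(u) = c^{-1}\,t_{3}(\Omega_{2}^{-1}u)$ has coefficients in $k$, the number
$$
D = \frac{\mu(\tau)}{c^{4}\det(\Omega_{2})^{2}}
$$
lies in $k^{\times}$, and $(A,a)$ is the twist of $J(X_{F})$ by $k(\sqrt{D})$. It is the intermediate Jacobian of a cubic threefold over $k$ if and only if $D$ is a square in $k$.
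\end{enumerate}
\end{theorem}

\begin{proof}
The first point follows from Th.~\ref{known}. In the second case, $(A,a)$ is a geometric intermediate Jacobian by Th.~\ref{schottky}. The coordinates $u = \Omega_{2}z$ are $k$-rational on $\Lie A$. The form $F$ is proportional to the leading term of a local equation of $\Theta$ over $k$, and one of its coefficients is $1$. So $F$ is defined over $k$, and is itself the leading term of such an equation. The corresponding $\rho$ can be computed from the analytic equation $c^{-1}\theta[\delta](\Omega_{2}^{-1}u,\tau)$, which has the same leading term. By \eqref{defmu},
$$
\frac{24}{c}\,t_{5}(\Omega_{2}^{-1}u) \equiv \frac{c^{4}\det(\Omega_{2})^{2}}{4\,\mu(\tau)}\,\Hess F(u) \pmod{F}.
$$
Thus $\rho = 1/D$, and we conclude by Th.~\ref{main}.
\end{proof}

\begin{example}
Let $E/\QQ$ be the curve $Y_{0}^{3} + Y_{1}^{3} + Y_{2}^{3} = 0$, with origin $(0:1:-1)$. It is uniformized by the functions of \S\ref{fermat}, with period lattice $3\ZZ + \tau_{0}\ZZ$. Consider the group $G$ of translations of $E^{5}$ generated by the simultaneous cyclic permutation of the coordinates, and by the maps acting on the $j$-th factor by $Y_{r} \mapsto \zeta_{j}^{\,r}\,Y_{r}$, where $\zeta_{j}^{3} = 1$ and $\zeta_{1} \cdots \zeta_{5} = 1$. This group is Galois stable. The quotient $A = E^{5}/G$, with the divisor \eqref{fermattheta}, is a model over $\QQ$ of the variety $A_{\tau}$ of \S\ref{fermat}.

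The linear parts $v_{j} = (c_{0}/c_{1})\,y_{j}$ of the functions $Y_{0}/Y_{1}$ are rational coordinates on $\Lie A$. By \eqref{constants} and \eqref{fermatterms}, the theta divisor has an analytic equation
$$
\sum_{j}v_{j}^{3} - 3\prod_{j}v_{j} + (\text{terms of degree} \geq 7).
$$
Hence $\rho = 96 \cdot (-3)/6^{5} = -1/27$. So $A$ is the twist by $\QQ(\sqrt{-3})$ of the intermediate Jacobian of the Fermat cubic. It is not the intermediate Jacobian of any cubic threefold over $\QQ$.
\end{example}

\subsection{Further questions}

Our argument uses twice that $2$ is invertible: to linearize $[-1]$, and to show that the Hessian does not vanish on $X$. In characteristic $2$ the Hessian is identically zero, and quadratic twists are classified by Artin--Schreier classes. Intermediate Jacobians exist in that case too \cite{Ciurca}, but we have no criterion for them.

\begin{itemize}
\item
In characteristic $2$, can the class of the twist be read from the expansion of $\Theta$ at the origin?
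\end{itemize}

By Th.~\ref{klein}, $\mu^{2}$ transforms like a modular form of weight $8$ on the locus of intermediate Jacobians. Its definition \eqref{defmu}, however, makes sense only on that locus.

\begin{itemize}
\item
Is $\mu^{2}$ the restriction of a Siegel modular form of degree $5$ and level one?
\end{itemize}

\end{document}
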